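\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Implies}[2]{``(#1) $\Rightarrow$ (#2)''}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{section}

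\begin{document}

\title[Stability of monotone systems]{Stability criteria for monotone nonlinear discrete-time systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"uck and Mironchenko characterized exponential stability by small-gain conditions for positive linear operators on normal and generating cones. We determine how far this characterization extends to monotone nonlinear maps.

In terms of the canonical half-norm, it holds on every ordered Banach space for a class of maps that includes all homogeneous, concave, convex and subadditive ones. It holds for all monotone maps if and only if the cone is uniformly regular, which for Banach lattices means finite cotype. For homogeneous, concave and convex maps we find the optimal bound for every iterate.

For nonlinear gains, we show that monotone bounded invertibility always implies the monotone limit property if and only if the cone is regular. In particular, the implication fails on $\ell_\infty$, even for the gain operator of a cascade. This answers a question of Mironchenko, Kawan and Gl\"uck.
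\end{abstract}

\maketitle

\section{Introduction}

Small-gain theorems reduce the stability of a network to properties of a monotone map $T$ on a cone, the gain operator \cite{DRW07, MKG21}. One would like to decide whether the discrete-time system induced by $T$ is stable by looking at a single application of $T$. For positive linear operators on an ordered Banach space with normal and generating cone $X^+$, Gl\"uck and Mironchenko \cite[Theorem~3.3]{GM21} showed that this is possible: exponential stability is equivalent to the \emph{uniform small-gain condition}
\begin{align*}
	\dist(Tx-x,X^+) \ge \eta \norm{x} \qquad \text{for all } x \in X^+,
\end{align*}
to the \emph{monotone bounded invertibility} (MBI) property, and to two robust small-gain conditions. The continuous-time analogue is in \cite{GM25}.

Gain operators are, however, usually nonlinear. Mironchenko, Kawan and Gl\"uck \cite{MKG21} proved that the uniform small-gain condition and the MBI property remain equivalent for monotone maps on generating cones. The step from these static conditions to stability is less well understood. The small-gain theorems for input-to-state stability (ISS) in \cite{MKG21} assume a dynamical condition, the \emph{monotone limit property}, and it was left open there whether this condition follows from the MBI property. That paper gives a positive answer in several cases, including linear and max-linear operators and continuous maps on cones with the Levi property. Homogeneous and subadditive gain operators on $\ell_\infty$ are treated in \cite{MNKZ21, Kaw25}, and further small-gain conditions on $\ell_\infty$ are studied in \cite{KZ21, Kaw25}. For homogeneous maps that preserve suprema or are additive, M\"uller and Peperko \cite{MP17} constructed approximate eigenvectors of the kind on which the proof in \cite{GM21} rests.

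\subsection*{Contribution}

Our main result, Theorem~\ref{thm:main}, shows that the small-gain conditions of \cite{GM21} characterize exponential ISS of a monotone map $T$ in each of two situations:
\begin{enumerate}[(A)]
	\item The cone is arbitrary, and $T(\lambda x) \ge \lambda Tx$ holds for a set of scalars $\lambda$ that are not all powers of one number.
	\item The map is arbitrary, and the cone is uniformly regular. Examples are the cones in $L^q$ for $q<\infty$ and all normal cones in Hilbert spaces.
\end{enumerate}
The passage from the small-gain conditions to stability needs no continuity or compactness, and the cone need not be generating. It need not be normal either, if states are measured by the canonical half-norm.

By Theorem~\ref{thm:optimal}, (A) is the exact condition on the set of scalars under which the result holds on all cones, and (B) is the exact condition on the cone under which it holds for all maps. In Section~\ref{sec:rates} we turn to decay rates. For sub- and superhomogeneous maps we obtain the best possible bound for each iterate in terms of the MBI constant.

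Section~\ref{sec:nonlinear-gains} deals with nonlinear gains and settles the question from \cite{MKG21}. For a Banach lattice $X$, our results give the following picture.
\begin{center}
	\smallskip
	\begin{tabular}{l|l}
		For all monotone maps, MBI implies \dots & if and only if $X$ \dots \\ \hline
		the monotone limit property & has order continuous norm \\
		the asymptotic gain property (constant inputs) & is a KB-space \\
		exponential ISS (if the MBI gain is linear) & has finite cotype \\
		ISS & is finite-dimensional
	\end{tabular}
	\smallskip
\end{center}
The first three rows are special cases of results for all normal cones. We prove the last row for Banach lattices only.

\subsection*{Notation}

We write $\N$ for the positive and $\Z_+$ for the non-negative integers, and $\calL(X)$ for the bounded linear operators on $X$. The class $\Kinf$ consists of the increasing homeomorphisms of $[0,\infty)$. We write $Tx$ for $T(x)$ also when $T$ is nonlinear.

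\section{Preparing the ground: cones and monotone maps}

\subsection*{Ordered Banach spaces and the canonical half-norm}

Throughout, $(X,X^+)$ is an \emph{ordered Banach space}: $X$ is a real Banach space, $X^+ \ne \{0\}$ is a closed convex cone that contains no line, and $x \le y$ means $y-x \in X^+$. The cone is \emph{generating} if $X = X^+-X^+$. It is \emph{normal} if, for some $C$, the inequalities $0 \le x \le y$ imply $\norm{x} \le C\norm{y}$.

We measure vectors by the \emph{canonical half-norm} \cite{ACK82}
\begin{align*}
	p(x) := \dist(-x,X^+) = \inf\{\norm{y}: \, y \ge x\} \qquad (x \in X).
\end{align*}
It is sublinear and monotone on $X$, it is dominated by the norm, and $p(x) = 0$ if and only if $x \le 0$. Note that $\dist(Tx-x,X^+) = p(x-Tx)$. In a Banach lattice, $p(x) = \norm{x^+}$. If the cone is normal, then
\begin{align}
	\label{eq:normal}
	\norm{x} \le Cp(x) \quad (x \in X^+), \qquad \norm{x} \le (C+1)\big(p(x)+p(-x)\big) \quad (x \in X).
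\end{align}
For the second estimate, observe that $-z \le x \le y$ implies $0 \le x+z \le y+z$.

By the Hahn--Banach theorem, for each $x \in X$ there is a linear functional $f$ with
\begin{align}
	\label{eq:hahn-banach}
	f \le p \qquad \text{and} \qquad f(x) = p(x).
\end{align}
Such a functional is positive and has norm at most $1$.

\subsection*{Regularity of cones}

The cone is \emph{regular}, or has the \emph{Levi property}, if every decreasing sequence in $X^+$ converges. It is \emph{fully regular} if every increasing norm bounded sequence converges; see \cite{Kra64, Glu24}. A Banach lattice has a regular cone if and only if its norm is order continuous, and a fully regular cone if and only if it is a KB-space \cite[Section~2.4]{MN91}. We need a uniform version of these notions.

\begin{definition}
	For $n \in \N$ set
	\begin{align*}
		m(n) := \inf\{p(d_1+\dots+d_n): \, d_j \in X^+, \ p(d_j) \ge 1 \text{ for all } j\}.
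	\end{align*}
	We call $X^+$ \emph{uniformly regular} if $m(n) \to \infty$.
\end{definition}

The sequence $m(n)$ is non-decreasing, $m(1)=1$, and
\begin{align}
	\label{eq:pigeonhole}
	\min_{j} p(d_j) \le \frac{p(d_1+\dots+d_n)}{m(n)} \qquad \text{for all } d_1,\dots,d_n \in X^+.
\end{align}
Recall that $X$ has \emph{finite cotype} if there are $q,K<\infty$ such that, for all finite families in $X$, the number $(\sum_j \norm{x_j}^q)^{1/q}$ is at most $K$ times the average of $\lVert\sum_j \pm x_j\rVert$ over all signs.

\begin{proposition}
	\label{prop:cotype}
	Every normal cone in a Banach space of finite cotype is uniformly regular. The cone of a Banach lattice is uniformly regular if and only if the lattice has finite cotype.
\end{proposition}

\begin{proof}
	For $d_j \in X^+$, \eqref{eq:normal} gives $\lVert\sum_j \pm d_j\rVert \le 2(C+1)p(\sum_j d_j)$. Finite cotype thus yields $n^{1/q} \le 2K(C+1)m(n)$. Conversely, a Banach lattice without finite cotype contains, for each $n$, disjoint vectors $x_1,\dots,x_n$ such that $\max_j\modulus{a_j} \le \lVert\sum_j a_jx_j\rVert \le 2\max_j\modulus{a_j}$ for all scalars $a_j$ \cite[1.f.3, 1.f.7 and 1.f.12]{LT79}. The vectors $\modulus{x_j}$ show that $m(n) \le 2$.
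\end{proof}

\subsection*{Monotone maps}

A map $T: X^+ \to X^+$ is \emph{monotone} if $x \le y$ implies $Tx \le Ty$. We call it \emph{$p$-Lipschitz} if there is $L \ge 0$ such that
\begin{align*}
	p(Tx-Ty) \le Lp(x-y) \qquad \text{for all } x,y \in X^+.
\end{align*}
Every $p$-Lipschitz map is monotone. Every monotone Lipschitz map is $p$-Lipschitz, since $h \ge x-y$ implies $Tx-Ty \le T(y+h)-Ty$. On a normal cone the two classes coincide, by \eqref{eq:normal}.

\subsection*{Scaling properties}

For $T: X^+ \to X^+$, the set
\begin{align*}
	\Lambda(T) := \{\lambda > 0: \, T(\lambda x) \ge \lambda Tx \text{ for all } x \in X^+\}
\end{align*}
contains $1$ and is closed under multiplication. Borrowing a term from Furstenberg \cite{Fur67}, we call a subset of $(0,\infty)$ \emph{lacunary} if it is contained in $\{\theta^j: j \in \Z\}$ for some $\theta > 1$. If $\Lambda(T)$ is not lacunary, then the group $\{\mu/\lambda: \lambda,\mu \in \Lambda(T)\}$ is not cyclic and is therefore dense in $(0,\infty)$.

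The map $T$ is \emph{subhomogeneous} if $\Lambda(T) \supseteq (0,1]$ and \emph{superhomogeneous} if $\Lambda(T) \supseteq [1,\infty)$. Concave maps are subhomogeneous, convex maps with $T0=0$ are superhomogeneous, and positively homogeneous maps are both. Subadditive maps satisfy $\frac12,\frac13 \in \Lambda(T)$, and superadditive maps satisfy $2,3 \in \Lambda(T)$. In none of these cases is $\Lambda(T)$ lacunary.

\section{Exponential stability for monotone systems}

For a monotone map $T: X^+ \to X^+$ we consider, as in \cite{MKG21}, the system
\begin{align}
	\label{eq:system}
	x(k+1) \le Tx(k) + u(k) \qquad \text{for all } k \in \Z_+.
\end{align}
Both the \emph{inputs} $u$ and the \emph{solutions} $x$ are sequences in $X^+$. The orbits of $T$ are solutions for the input $0$.

\subsection{General stability criteria for monotone systems}

The following theorem is our main result.

\begin{theorem}
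	\label{thm:main}
	Let $(X,X^+)$ be an ordered Banach space and let $T: X^+ \to X^+$ be monotone. Assume that at least one of the following holds:
	\begin{enumerate}[\upshape (A)]
		\item The set $\Lambda(T)$ is not lacunary.
		\item The cone $X^+$ is uniformly regular.
	\end{enumerate}
	Then the following assertions are equivalent:
	\begin{enumerate}[\upshape (i)]
		\item \emph{Exponential ISS:}
		There are $M>0$ and $a \in (0,1)$ such that all solutions of \eqref{eq:system} satisfy
		\begin{align*}
			p(x(k)) \le Ma^k p(x(0)) + M \sup_{j} p(u(j)) \qquad \text{for all } k \in \Z_+.
		\end{align*}

		\item \emph{MBI property with linear gain:}
		There is $c \ge 1$ such that, for all $x,u \in X^+$,
		\begin{align*}
			x \le Tx + u \qquad \Rightarrow \qquad p(x) \le c\,p(u).
		\end{align*}

		\item \emph{Robust small-gain condition:}
		There is $\varepsilon>0$ such that $Tx+Px \not\ge x$ whenever $0 \ne x \in X^+$ and $P \in \calL(X)$ is positive with $\norm{P} \le \varepsilon$.

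		\item \emph{Rank-$1$ robust small-gain condition:}
		Assertion {\upshape (iii)} holds with $P$ restricted to operators of rank $1$.
	\end{enumerate}
	If $X^+$ is generating or $T$ is $p$-Lipschitz, they are also equivalent to:
	\begin{enumerate}[\upshape (i)]
		\setcounter{enumi}{4}
		\item \emph{Uniform small-gain condition:}
		There is $\eta>0$ such that
		\begin{align*}
			\dist(Tx-x,X^+) \ge \eta\, p(x) \qquad \text{for all } x \in X^+.
		\end{align*}
	\end{enumerate}
	If $T$ is $p$-Lipschitz, they are also equivalent to:
	\begin{enumerate}[\upshape (i)]
		\setcounter{enumi}{5}
		\item \emph{Uniform exponential stability:}
		There are $M>0$ and $a \in (0,1)$ such that $p(T^kx) \le Ma^kp(x)$ for all $x \in X^+$ and $k \in \Z_+$.
	\end{enumerate}
	The implications {\upshape \Implies{v}{i}} and {\upshape \Implies{i}{vi}} do not need these additional assumptions.
\end{theorem}

\begin{remarks}
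	\begin{enumerate}[\upshape (a)]
		\item If the cone is normal, \eqref{eq:normal} allows us to replace $p$ with the norm in (i)--(vi). On other cones this is impossible: $0 \le x \le u$ implies $x \le Tx+u$, so the norm version of (ii) forces normality.

		\item If $T \in \calL(X)$ is positive and the cone is normal and generating, then (vi) says that the spectral radius is less than $1$. We thus recover \cite[Theorem~3.3]{GM21}. The one further condition listed there, positivity of $(\id-T)^{-1}$, follows from (vi) by the Neumann series and clearly implies (ii).

		That condition cannot be kept for nonlinear maps. On $c_0$, define $(Tx)_1 = 0$ and $(Tx)_{i+1} = \min\{x_1,x_i\}$. This map is monotone, homogeneous and Lipschitz, and $T^2=0$. Yet $x - Tx = (1,0,0,\dots)$ has no solution in $c_0^+$.

		\item Continuity is not enough for \Implies{vi}{ii}; a similar example occurs in \cite{MP17}. On $\ell_1$, define $(Tx)_{2n-1} = 0$ and $(Tx)_{2n} = \min\{x_{2n}, nx_{2n-1}\}$. This map is monotone, homogeneous and continuous, and $T^2=0$. But with the unit vectors $e_j$, the vector $x = e_{2n} + \frac1n e_{2n-1}$ satisfies $x = Tx + \frac1n e_{2n-1}$.

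		\item The proof in \cite{GM21} uses that the spectral radius has a positive approximate eigenvector. This fails already for homogeneous Lipschitz maps. On $c_0$, define $(Tx)_1=0$ and $(Tx)_{i+1} = \min\{2x_i,\norm{x}\}$. Then $\norm{T^kx} = \norm{x}$ for all $k$. But if $\norm{x}=1$ and $i$ is the last index with $x_i \ge \frac12$, then $(Tx-x)_{i+1} > \frac12$.
	\end{enumerate}
\end{remarks}

The proof rests on one lemma, which we state for nonlinear gains for later use. We say that $T$ has the \emph{MBI property with gain $\xi \in \Kinf$} if, for all $x,u \in X^+$,
\begin{align}
	\label{eq:mbi}
	x \le Tx+u \qquad \Rightarrow \qquad p(x) \le \xi(p(u)).
\end{align}
Bounding an increasing iteration by a small-gain condition is a known device, see for instance \cite{KZ21}. Slowly varying weights, as in part~(c) below, appear in \cite{MP17}.

\begin{lemma}
	\label{lem:key}
	Let $T$ be monotone and have the MBI property with gain $\xi$. Let $n \in \N$, and let $u, x(0),\dots,x(n) \in X^+$ satisfy $x(k+1) \le Tx(k)+u$ for $0 \le k<n$. Set $R := \xi(p(x(0)+u))$.
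	\begin{enumerate}[\upshape (a)]
		\item There are vectors $z(0) \ge \dots \ge z(n)$ with $p(z(0)) \le R$ such that $z(k) \ge x(k)$ for $k \le n$ and $z(k+1) \le Tz(k)+u$ for $k<n$. In particular, $p(x(k)) \le R$ for all $k \le n$.

		\item We have $p(x(n)) \le \xi\big(p(u) + R/m(n)\big)$.

		\item Let $\lambda_0 \le \dots \le \lambda_n$ belong to $\Lambda(T)$, and assume that $\lambda_0 \le h$ and $\lambda_{k+1}-\lambda_k \le h$ for $k<n$. Then $\lambda_n p(x(n)) \le \xi\big(\lambda_n p(u) + 2hR\big)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) Define a monotone map $S$ and a sequence $(v_j)$ by
	\begin{align}
		\label{eq:iteration}
		Sy := Ty+u, \qquad v_0 := 0, \qquad v_{j+1} := Sv_j + x(0).
	\end{align}
	Since $v_1 \ge v_0$, the sequence is increasing. Hence $v_j \le Tv_j + u + x(0)$, and \eqref{eq:mbi} gives $p(v_j) \le R$. Now set $z(k) := S^kv_{n+1-k}$. As $v_{n+1-k} \ge v_1 \ge x(0)$, we have $z(k) \ge S^kx(0) \ge x(k)$. For $k<n$, the inequalities $Sv_{n-k} \le v_{n+1-k}$ and $v_{n-k} \le v_{n+1-k}$ yield, respectively,
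	\begin{align*}
		z(k+1) \le S^k v_{n+1-k} = z(k) \qquad \text{and} \qquad z(k+1) \le S^{k+1}v_{n+1-k} = Sz(k).
	\end{align*}

	(b) The $n$ vectors $d_k := z(k)-z(k+1)$ are positive, their sum is dominated by $z(0)$, and
	\begin{align}
		\label{eq:increment}
		z(k) \le Tz(k) + u + d_k.
	\end{align}
	By \eqref{eq:pigeonhole} there is $k<n$ with $p(d_k) \le R/m(n)$. Since $x(n) \le z(k)$, the claim follows from \eqref{eq:mbi}.

	(c) The vectors $y(k) := \lambda_kx(k)$ satisfy $y(0) \le hz(0)$ and
	\begin{align*}
		y(k+1) = \lambda_k x(k+1) + (\lambda_{k+1}-\lambda_k)x(k+1) \le Ty(k) + \lambda_n u + hz(0).
	\end{align*}
	Apply (a) to these vectors and the input $\lambda_nu + hz(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Assumptions (A) and (B) are used only for \Implies{ii}{i}. The arguments that relate (ii)--(v) to each other are adapted from \cite{GM21, MKG21}.

	\Implies{i}{ii}
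	If $x \le Tx+u$, the constant sequence $x$ is a solution for the constant input $u$. Letting $k \to \infty$ in (i) gives $p(x) \le Mp(u)$.

	\Implies{ii}{i}
	We use Lemma~\ref{lem:key} with $\xi(r) = cr$. Set $\delta := 1/(2c^2)$. We claim that there is $n \in \N$ such that all vectors $u, x(0),\dots,x(n)$ as in the lemma satisfy
	\begin{align}
		\label{eq:contraction}
		p(x(n)) \le c\big(p(u)+\delta R\big) \le \tfrac12 p(x(0)) + \big(c+\tfrac12\big)p(u).
	\end{align}
	The second inequality holds by the definition of $R$. In case (B), the first one follows from part~(b) of the lemma as soon as $m(n) \ge 1/\delta$. In case (A), choose $\lambda,\mu \in \Lambda(T)$ with $1 < \mu/\lambda \le 1+\delta/2$, and then $n$ with $(\lambda/\mu)^n \le \delta/2$. The numbers $\lambda_k := \lambda^{n-k}\mu^k$ belong to $\Lambda(T)$ and satisfy the assumptions of part~(c) with $h = \delta\lambda_n/2$. This proves \eqref{eq:contraction}.

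	Now let $x$ be any solution of \eqref{eq:system} with $\rho := \sup_j p(u(j)) < \infty$. Any $n$ consecutive input values are dominated by their sum, whose half-norm is at most $n\rho$. So we can apply \eqref{eq:contraction} to consecutive blocks of $n$ steps and obtain
	\begin{align*}
		p(x(ln)) \le 2^{-l}p(x(0)) + (2c+1)n\rho \qquad \text{for all } l \in \Z_+.
	\end{align*}
	Moreover, Lemma~\ref{lem:key}(a) gives $p(x(ln+j)) \le c\,(p(x(ln)) + n\rho)$ for $0 \le j<n$. Hence (i) holds with $a = 2^{-1/n}$.

	\Implies{ii}{iii}
	Let $\norm{P} \le 1/(2c)$. If $0 \le x \le Tx+Px$, then $p(x) \le c\,p(Px) \le \frac12p(x)$, so $x=0$.

	\Implies{iii}{iv}
	This is immediate.

	\Implies{iv}{ii}
	Let $x,u \in X^+$ with $x \ne 0$ and $x \le Tx+u$, and choose $f$ as in \eqref{eq:hahn-banach}. For each non-zero $y \ge u$, the operator $Pv := f(v)y/p(x)$ is positive, has rank $1$, and satisfies $Tx+Px \ge x$. Therefore $\varepsilon < \norm{P} \le \norm{y}/p(x)$. Taking the infimum over $y$ gives $\varepsilon p(x) \le p(u)$.

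	\Implies{v}{ii}
	If $x \le Tx+u$, then $\eta p(x) \le p(x-Tx) \le p(u)$.

	\Implies{ii}{v}
	Assume that $X^+$ is generating. Then there is $K>0$ such that each $y \in X$ is dominated by some $u \in X^+$ with $\norm{u} \le K\norm{y}$ \cite[Theorem~2.37]{AT07}. So $y \ge x-Tx$ implies $p(x) \le cK\norm{y}$, and thus $p(x) \le cKp(x-Tx)$.

	\Implies{i}{vi}
	Take the input $0$.

	\Implies{vi}{v}
	Assume that $T$ is $p$-Lipschitz with constant $L$, and choose $n \in \N$ with $Ma^n \le \frac12$. Then
	\begin{align*}
		p(x) \le p(T^nx) + \sum_{k=0}^{n-1} p(T^kx - T^{k+1}x) \le \tfrac12p(x) + \sum_{k=0}^{n-1}L^k \, p(x-Tx),
	\end{align*}
	which gives (v).
\end{proof}

\subsection{Optimality of the assumptions}

We now show that (B) cannot be replaced by any weaker condition on the cone, and that (A) cannot be replaced by the requirement that $\Lambda(T)$ contain some given lacunary set.

\begin{theorem}
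	\label{thm:optimal}
	In each of the following situations there is a monotone $p$-Lipschitz map $T: X^+ \to X^+$ that satisfies assertions {\upshape (ii)--(v)} of Theorem~\ref{thm:main}, but neither {\upshape (i)} nor {\upshape (vi)}.
	\begin{enumerate}[\upshape (a)]
		\item $(X,X^+)$ is any ordered Banach space whose cone is not uniformly regular.
		\item $X = \ell_\infty$, and $\Lambda(T)$ is required to contain a given lacunary set.
	\end{enumerate}
\end{theorem}

\begin{proof}
	By the previous proof, \Implies{v}{ii}, \Implies{ii}{iii}, \Implies{iii}{iv} and \Implies{i}{vi} hold for all monotone maps, and so does \Implies{ii}{v} on $\ell_\infty$.

	(a) Fix $B > \sup_n m(n)$. For each $N \in \N$ choose a block of $N$ positive vectors, each of half-norm at least $2^N$, whose sum has half-norm at most $2^NB$. List the blocks one after another as $d_1,d_2,\dots$, and set $s_k := d_1+\dots+d_k$, $\sigma_k := p(s_k)$ and $\varepsilon := 1/(4B) \le \frac14$. If $d_k$ lies in the $N$-th block, then $k > N(N-1)/2$ and $2^N \le p(d_k) \le \sigma_k \le 2^{N+1}B$. Consequently,
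	\begin{align}
		\label{eq:chain}
		p(d_k) \ge 2\varepsilon\sigma_k, \qquad \sigma_k \to \infty, \qquad \sigma_k^{1/k} \to 1.
	\end{align}
	For $k \ge 2$ and $x \in X^+$ define
	\begin{align*}
		\varphi_k(x) := \min\Big\{1, \ \max\Big\{0, \ 1 - \frac{p(s_k-x)}{\varepsilon\sigma_k}, \ \frac{p(x)}{\sigma_k}-2\Big\}\Big\}.
	\end{align*}
	Then $\varphi_k(x)-\varphi_k(y) \le p(x-y)/(\varepsilon\sigma_k)$, and $\varphi_k(x)=1$ if $x \ge s_k$ or $p(x) \ge 3\sigma_k$. Moreover,
	\begin{align}
		\label{eq:active}
		\varphi_k(x)>0 \qquad \Rightarrow \qquad \sigma_k < 2p(x) \quad \text{and} \quad p(x-s_{k-1}) \ge \varepsilon\sigma_k.
	\end{align}
	Indeed, if $p(x) > 2\sigma_k$, this follows from $p(x-s_{k-1}) \ge p(x)-\sigma_k$. Otherwise $p(s_k-x) < \varepsilon\sigma_k$, and we use $\sigma_k \le p(s_k-x)+p(x)$ and $p(d_k) \le p(s_k-x)+p(x-s_{k-1})$.

	By \eqref{eq:chain} and \eqref{eq:active}, the sum
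	\begin{align*}
		Tx := \sum_{k \ge 2} \varphi_k(x)\,d_{k-1}
	\end{align*}
	has only finitely many non-zero terms. If $Tx \ne 0$ and $k$ is the largest index with $\varphi_k(x)>0$, then $Tx \le s_{k-1}$. So \eqref{eq:active} shows that, for all $x \in X^+$,
	\begin{align*}
		p(Tx) \le 2p(x) \qquad \text{and} \qquad \varepsilon p(Tx) \le p(x-Tx).
	\end{align*}
	Hence $p(x) \le p(x-Tx) + p(Tx) \le (1+1/\varepsilon)\,p(x-Tx)$, which is (v).

	Next we check that $T$ is $p$-Lipschitz, and thus monotone. If $p(x) \ge 2p(y)$, then $p(Tx-Ty) \le 2p(x) \le 4p(x-y)$. If $p(x) < 2p(y)$, then every index $k$ with $\varphi_k(x) > \varphi_k(y)$ satisfies $p(y)/3 < \sigma_k < 4p(y)$. If there is no such index, then $Tx \le Ty$. Otherwise, the largest such index $l$ satisfies
	\begin{align*}
		Tx - Ty \le \frac{3p(x-y)}{\varepsilon p(y)}\,s_l, \qquad \text{so} \qquad p(Tx-Ty) \le \frac{12}{\varepsilon}\,p(x-y).
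	\end{align*}

	Finally, $Ts_k \ge s_{k-1}$ for $k \ge 2$, so $T^{k-1}s_k \ge s_1$. Assertion (vi) would give $0<\sigma_1 \le Ma^{k-1}\sigma_k$ for all $k$, contrary to \eqref{eq:chain}.

	(b) Let $\theta>1$ and $s := (1+\theta)/2$. Let $\gamma$ be the continuous function on $[1,\theta]$ with $\gamma(1)=1$ that has slope $\frac12$ on $[1,s]$ and slope $\frac32$ on $[s,\theta]$. Then $\gamma(\theta)=\theta$, so the rule $\gamma(\theta t) = \theta\gamma(t)$ extends $\gamma$ to a Lipschitz function in $\Kinf$. The map
	\begin{align}
		\label{eq:cascade}
		T(x_1,x_2,\dots) := (0,\gamma(x_1),\gamma(x_2),\dots)
	\end{align}
	on $\ell_\infty^+$ is monotone and Lipschitz, and $\Lambda(T)$ contains $\theta^j$ for all $j \in \Z$. The constant sequence $\one$ satisfies $\norm{T^k\one} = 1$ for all $k$, so (vi) fails.

	To prove (ii), let $x \le Tx+u$. If $u=0$, then $x=0$. Otherwise set $g := s-\gamma(s) > 0$ and choose $j \in \Z$ with $\theta^{j-1}g < \norm{u} \le \theta^jg$. Then $x_1 \le \theta^js$, and $x_i \le \theta^js$ implies $x_{i+1} \le \theta^j\gamma(s) + \theta^jg = \theta^js$. Thus $\norm{x} \le (\theta s/g)\norm{u}$.
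\end{proof}

\begin{remark}[An infinite network]
	The map \eqref{eq:cascade} is the gain operator, both in the sum and in the maximum formulation of \cite{MKG21}, of the cascade
	\begin{align*}
		\dot x_1 = -x_1, \qquad \dot x_{i+1} = -x_{i+1} + \gamma(\modulus{x_i}) \quad (i \in \N).
	\end{align*}
	For the initial value $\one$, the functions $w_i := 1-x_i$ take values in $[0,1]$ and satisfy $\dot w_{i+1} \le \frac32w_i$. Hence $w_{i+1}(t) \le (3t/2)^i/i!$, and $\norm{x(t)}_\infty = 1$ for all $t \ge 0$. So the uniform small-gain condition does not ensure that an infinite network of ISS systems is ISS.
\end{remark}

\subsection{Decay rates}
\label{sec:rates}

How fast must the orbits decay if the constant $c$ in Theorem~\ref{thm:main}(ii) is given? For sub- and superhomogeneous maps there is an exact answer, and a linear operator is the worst case. General monotone maps on $L^q$, $q>1$, can be slower.

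\begin{theorem}
	\label{thm:rates}
	Let $c>1$, and let $T$ be a monotone map that satisfies Theorem~\ref{thm:main}{\upshape (ii)} with the constant $c$.
	\begin{enumerate}[\upshape (a)]
		\item If $T$ is subhomogeneous or superhomogeneous, then $p(T^kx) \le b_k\,p(x)$ for all $k \in \N$ and $x \in X^+$, where
		\begin{align*}
			b_k := \min_{j \in \N} \ c^j \binom{k+j-1}{k}^{-1} \sim \sqrt{2\pi ck}\,\Big(1-\frac1c\Big)^k \qquad (k \to \infty).
		\end{align*}
		There is a positive linear operator on a Banach lattice that satisfies {\upshape (ii)} with the constant $c$ and whose $k$-th power has norm $b_k$ for every $k \in \N$.

		\item If $X$ is an $L^q$-space with $1 \le q<\infty$, then $\norm{T^kx} \le c\,(1-c^{-q})^{k/q}\norm{x}$ for all $k \in \N$ and $x \in X^+$. On $L^q(0,1)$ there is a monotone map that satisfies {\upshape (ii)} with the constant $c+1$ and has an orbit with the norms $(1-c^{-q})^{k/q}$, $k \in \Z_+$.
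	\end{enumerate}
\end{theorem}

\begin{proof}
	(a) Define sequences on $\Z_+$ by $r_0 := (1,0,0,\dots)$ and $r_{j+1}(i) := \sum_{l \le i} r_j(l)$. Then $r_j(i) = \binom{i+j-1}{i}$ for $j \ge 1$. Fix $x \in X^+$ and $k,J \in \N$. Choose $t>0$ such that $tr_j(i) \in \Lambda(T)$ for $1 \le j \le J$ and $i \le k$. We can take $t=1$ in the superhomogeneous case and any sufficiently small $t$ in the subhomogeneous case. We construct $w_0,\dots,w_J \in X^+$ with
	\begin{align*}
		p(w_j) \le tc^jp(x) \qquad \text{and} \qquad w_j \ge t\,r_j(i)\,T^ix \quad \text{for } 0 \le i \le k.
	\end{align*}
	Take $w_0 := tx$. Given $w_j$ with $j<J$, set $v_0 := w_j$ and $v_{i+1} := Tv_i+w_j$. This sequence increases, so $p(v_k) \le c\,p(w_j)$ by (ii). The inequality $v_i \ge tr_{j+1}(i)T^ix$ holds for $i=0$, and if it holds for some $i<k$, then
	\begin{align*}
		v_{i+1} \ge t\big(r_{j+1}(i) + r_j(i+1)\big)T^{i+1}x = t\,r_{j+1}(i+1)\,T^{i+1}x.
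	\end{align*}
	So $w_{j+1} := v_k$ has the required properties. We conclude that $r_J(k)p(T^kx) \le c^Jp(x)$, as claimed.

	Consecutive terms in the definition of $b_k$ have the quotient $cj/(k+j)$, so the minimum is attained at $j = \lceil k/(c-1) \rceil$. For this $j$ and $a := 1-1/c$, Stirling's formula gives
	\begin{align*}
		\frac{a^k}{b_k} = \frac{j}{k+j}\binom{k+j}{k}a^k(1-a)^j \sim \frac1c\Big(\frac{2\pi k}{c}\Big)^{-1/2} = (2\pi ck)^{-1/2}.
	\end{align*}

	For the example, let $X$ be the space of all $f: \Z_+ \to \R$ for which
	\begin{align*}
		\norm{f} := \inf\Big\{\sum_{j \ge 0}\alpha_jc^j: \ \alpha_j \ge 0, \ \modulus{f} \le \sum_{j \ge 0}\alpha_jr_j \text{ pointwise}\Big\}
	\end{align*}
	is finite. Since $\sum_i r_j(i)a^i = c^j$, we have $\sum_i \modulus{f(i)}a^i \le \norm{f}$, so this is a lattice norm. It is complete because $\lVert\sum_n\modulus{f_n}\rVert \le \sum_n\norm{f_n}$ for pointwise sums. The right shift $T$ satisfies $Tr_j \le r_{j+1}$ and is thus bounded. If $x,u \in X^+$ satisfy $x \le Tx+u$ and $u \le \sum_j\alpha_jr_j$, then $x(i) \le \sum_{l \le i}u(l)$, so $x \le \sum_j\alpha_jr_{j+1}$. Hence (ii) holds with the constant $c$, and $\norm{T^k} \le b_k$. On the other hand, $\norm{r_0} \le 1$, and $T^kr_0 \le \sum_j\alpha_jr_j$ implies
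	\begin{align*}
		1 \le \sum_{j \ge 1}\alpha_jr_j(k) \le \frac{1}{b_k}\sum_{j \ge 1}\alpha_jc^j.
	\end{align*}
	Therefore $\norm{T^k} \ge \norm{T^kr_0} \ge b_k$.

	(b) Apply Lemma~\ref{lem:key}(a) to $x,Tx,\dots,T^kx$ and $u=0$. By \eqref{eq:increment}, the positive vectors $d_i = z(i)-z(i+1)$ satisfy $\norm{z(i)} \le c\norm{d_i}$. Hence
	\begin{align*}
		\norm{z(i+1)}^q \le \norm{z(i)}^q - \norm{d_i}^q \le (1-c^{-q})\norm{z(i)}^q.
	\end{align*}
	The estimate follows since $T^kx \le z(k)$ and $\norm{z(0)} \le c\norm{x}$.

	For the example, let $y_k$ be the indicator function of $(0,(1-c^{-q})^k)$ for $k \in \Z_+$. Set $Tx := y_{k+1}$ if $k$ is the least index with $x \ge y_k$, and $Tx := 0$ if there is no such index. Then $T$ is monotone and $(y_k)$ is an orbit. If $y_k \le x \le y_{k+1}+u$, then $\norm{u} \ge \norm{y_k-y_{k+1}} = \norm{y_k}/c$, so $\norm{x} \le (c+1)\norm{u}$.
\end{proof}

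\section{Stability under small-gain conditions with nonlinear gains}
\label{sec:nonlinear-gains}

In this section, the \emph{MBI property} means that \eqref{eq:mbi} holds for some $\xi \in \Kinf$. If the cone is normal and generating, this is equivalent to the uniform small-gain condition $\dist(Tx-x,X^+) \ge \eta(\norm{x})$ with some $\eta \in \Kinf$ \cite{MKG21}. We compare it with three dynamical properties.

\begin{definition}
	The system \eqref{eq:system}
	\begin{enumerate}[(a)]
		\item has the \emph{monotone limit property} \cite{MKG21} if there is $\zeta \in \Kinf$ such that $\inf_k p(x(k)) \le \zeta(p(u))$ for every constant input $u$ and every decreasing solution $x$;

		\item has the \emph{asymptotic gain property for constant inputs} if there is $\zeta \in \Kinf$ such that $\limsup_k p(x(k)) \le \zeta(p(u))$ for every constant input $u$ and every solution $x$;

		\item is \emph{ISS} if there are $\zeta \in \Kinf$ and functions $\beta_k \in \Kinf$ that decrease pointwise to $0$ such that all solutions satisfy
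		\begin{align}
			\label{eq:iss}
			p(x(k)) \le \beta_k\big(p(x(0))\big) + \zeta\big(\sup\nolimits_j p(u(j))\big) \qquad \text{for all } k \in \Z_+.
		\end{align}
	\end{enumerate}
\end{definition}

Clearly (c) implies (b), and (b) implies (a). Constant solutions show that (a) implies the MBI property. On a normal cone, none of these properties changes if $p$ is replaced with the norm. The next theorem says when the implications can be reversed.

\begin{theorem}
	\label{thm:nonlinear}
	Let $(X,X^+)$ be an ordered Banach space with normal cone.
	\begin{enumerate}[\upshape (a)]
		\item The MBI property implies the monotone limit property for all monotone maps on $X^+$ if and only if $X^+$ is regular.

		\item The MBI property implies the asymptotic gain property for constant inputs for all monotone maps on $X^+$ if and only if $X^+$ is fully regular.

		\item Let $X$ be a Banach lattice. The MBI property implies ISS for all monotone maps on $X^+$ if and only if $X$ is finite-dimensional.
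	\end{enumerate}
	All counterexamples can be chosen continuous. In {\upshape (a)} and {\upshape (b)} they can be chosen to satisfy Theorem~\ref{thm:main}{\upshape (v)} and to have an orbit that does not converge to $0$.
\end{theorem}

For continuous maps, the sufficiency in (a) is due to \cite{MKG21}. Before the proof we record a consequence of Lemma~\ref{lem:key}. It shows in particular that for subhomogeneous maps on $\ell_\infty^+$, such as sum- and max-type gain operators with concave gains, the MBI property and all three dynamical properties are equivalent. We do not claim that its assumptions are necessary.

\begin{proposition}
	\label{prop:iss}
	Let $T$ be monotone and have the MBI property. Assume that $T$ is subhomogeneous or that $X^+$ is uniformly regular. Then an estimate \eqref{eq:iss} holds for all constant inputs. If, in addition, $X^+$ has non-empty interior, then \eqref{eq:system} is ISS.
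\end{proposition}

\begin{proof}
	Let $\xi$ be the gain. For $n \in \N$ set $\nu_n := (n+1)/2$ in the first case and $\nu_n := m(n)$ in the second, and let $\nu_0 := 1$. Lemma~\ref{lem:key}(c) with $\lambda_k = (k+1)/(n+1)$, or Lemma~\ref{lem:key}(b), gives
	\begin{align*}
		p(x(n)) \le \xi\Big(p(u) + \nu_n^{-1}\xi\big(p(x(0))+p(u)\big)\Big).
	\end{align*}
	This also holds for $n=0$, because \eqref{eq:mbi} with $u=x$ shows $\xi(r) \ge r$. Using $\xi(r+s) \le \xi(2r)+\xi(2s)$ twice, we obtain \eqref{eq:iss} with $\beta_n(r) = \xi(2\xi(2r)/\nu_n)$ and $\zeta(r) = \xi(2r+2\xi(2r))$.

	If $X^+$ has an interior point, a multiple $e$ of it dominates the unit ball, so $y \le p(y)e$ for all $y \in X$. Every bounded input is then dominated by the constant input $\sup_jp(u(j))\,e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
	(a) \emph{Sufficiency.}
	A decreasing solution $x$ for a constant input $u$ satisfies
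	\begin{align*}
		x(k) \le Tx(k) + u + \big(x(k)-x(k+1)\big).
	\end{align*}
	By regularity the last term tends to $0$, so \eqref{eq:mbi} yields $\lim_k p(x(k)) \le \xi(p(u))$.

	\emph{Necessity.}
	Suppose that some decreasing sequence $(y_k)_{k \in \Z_+}$ in $X^+$ is not Cauchy. After passing to a subsequence and rescaling, we may assume by \eqref{eq:normal} that $p(y_k-y_{k+1}) \ge 2$ for all $k$. Define $\varphi_{-1} := 0$ and
	\begin{align*}
		\varphi_k(x) := \max\{0,\,1-p(y_k-x)\}, \qquad Tx := \sum_{k \ge 0}\big(\varphi_k(x)-\varphi_{k-1}(x)\big)y_{k+1}.
	\end{align*}
	The numbers $\varphi_k(x) \in [0,1]$ increase with $k$, and $(y_k)$ is bounded, so the series converges absolutely. Its partial sums are
	\begin{align*}
		\sum_{k=0}^{n-1}\varphi_k(x)(y_{k+1}-y_{k+2}) + \varphi_n(x)y_{n+1}.
	\end{align*}
	Since $\varphi_k(x)-\varphi_k(\tilde x) \le p(x-\tilde x)$, it follows that $Tx-T\tilde x \le p(x-\tilde x)y_1$. So $T$ is monotone and Lipschitz.

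	If $Tx \ne 0$ and $k$ is the least index with $\varphi_k(x)>0$, then $Tx \le y_{k+1}$, and hence
	\begin{align*}
		p(x-Tx) \ge p(y_k-y_{k+1}) - p(y_k-x) \ge 1.
	\end{align*}
	As $p(Tx) \le p(y_1)$, we get $p(x) \le (1+p(y_1))\,p(x-Tx)$ for all $x \in X^+$. This is Theorem~\ref{thm:main}(v), which implies the MBI property. Finally, $\varphi_k(y_j)$ equals $0$ for $k<j$ and $1$ for $k \ge j$, so $Ty_j = y_{j+1}$. Thus $(y_j)$ is a decreasing orbit with $p(y_j) \ge 2$, and the monotone limit property fails.

	\smallskip
	(b) \emph{Sufficiency.}
	Let $x$ be a solution for a constant input $u$, and define $S$ and $(v_j)$ by \eqref{eq:iteration}. As shown there, $(v_j)$ is increasing and $(p(v_j))$ is bounded. For each $k$, the sequence $(S^kv_j)_j$ is increasing, and it is norm bounded because $S^kv_j \le v_{j+k}$ and the cone is normal. Let $z(k)$ be its limit. We have
	\begin{align*}
		x(k) \le S^kv_1, \qquad S^{k+1}v_j \le S^kv_{j+1}, \qquad S^{k+1}v_j \le Sz(k).
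	\end{align*}
	Letting $j \to \infty$, we see that $z$ is a decreasing solution that dominates $x$. A normal and fully regular cone is regular, so the proof of (a) gives $\limsup_kp(x(k)) \le \xi(p(u))$.

	\emph{Necessity.}
	In view of (a), we may assume that the cone is regular but not fully regular. Then there are $d_1,d_2,\ldots \in X^+$ and $B>0$ such that $p(d_k) \ge 3$ and $p(d_1+\dots+d_k) \le B$ for all $k$. By \eqref{eq:hahn-banach} we find functionals $f_k \le p$ with $f_k(d_k) \ge 3$. The non-negative matrix $(f_k(d_j))$ has row sums at most $B$. Rosenthal's lemma \cite[Lemma~I.4.1]{DU77} says that a non-negative infinite matrix with bounded row sums has an infinite principal submatrix whose off-diagonal row sums are below any prescribed positive number. After passing to a subsequence we thus have
	\begin{align}
		\label{eq:rosenthal}
		\sum_{j \ne k}f_k(d_j) \le 1 \qquad \text{for all } k \in \N.
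	\end{align}
	For $k \in \N$ set $F_k := \{1,3,\dots,2k-1\} \cup \{2k\}$ and $y_k := \sum_{j \in F_k}d_j$. With $\sup\emptyset := 0$, define
	\begin{align*}
		\varphi_k(x) := \max\{0,\,1-k\,p(y_k-x)\}, \qquad Tx := \sum_{j \ge 1}\Big(\sup_{k \in \N: \, j \in F_{k+1}}\varphi_k(x)\Big)d_j.
	\end{align*}
	The sums $s_l := d_1+d_3+\dots+d_{2l-1}$ do not converge, so by regularity they have no upper bound. Given $x \in X^+$, there are therefore $l$ and $\delta>0$ such that $p(s_l-\tilde x) \ge \delta$ for all $\tilde x$ near $x$. For these $\tilde x$ we have $\varphi_k(\tilde x)=0$ whenever $k \ge \max\{l,1/\delta\}$. Hence the sum and the suprema are locally finite, and $T$ is well-defined, continuous and monotone.

	Let $Tx \ne 0$, and let $k$ be the least index with $\varphi_k(x)>0$. The number $2k$ belongs to $F_k$ only, so the coefficient of $d_{2k}$ in $Tx$ vanishes. By \eqref{eq:rosenthal},
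	\begin{align*}
		p(x-Tx) \ge f_{2k}(y_k) - f_{2k}(y_k-x) - f_{2k}(Tx) \ge 3-1-1 = 1.
	\end{align*}
	As $p(Tx) \le B$, we get $p(x) \le (1+B)\,p(x-Tx)$ for all $x \in X^+$. But $Ty_k \ge y_{k+1}$, so $p(T^ky_1) \ge 3$ for all $k$.

	\smallskip
	(c) \emph{Sufficiency.}
	A finite-dimensional Banach lattice has finite cotype, and its cone has non-empty interior. So Propositions~\ref{prop:cotype} and~\ref{prop:iss} apply.

	\emph{Necessity.}
	Let $X$ be infinite-dimensional. In view of (b), we may assume that $X^+$ is fully regular. Choose pairwise disjoint positive unit vectors $e_1,g_1,e_2,g_2,\dots$, set $y_k := kg_k+e_k$, and define
	\begin{align*}
		\varphi_k(x) := \max\{0,\,1-2^kp(y_k-x)\}, \qquad Tx := \sum_{k \ge 1}(k+1)\varphi_k(x)\,g_{k+1}.
	\end{align*}
	Since $\varphi_k(x)>0$ implies $k \le \norm{x}+\frac12$, the map $T$ is well-defined, continuous and monotone. We have $y_{k+1} \le Ty_k + e_{k+1}$. So a bounded input admits an unbounded solution, and the system is not ISS.

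	It remains to prove the MBI property. Let $x,u \in X^+$ with $x \le Tx+u$ and $Tx \ne 0$. Let $n$ be the largest index with $\varphi_n(x)>0$, and let $l \le n$ be the least index such that $\varphi_l(x),\dots,\varphi_n(x)$ are all non-zero. For $l \le k \le n$, the vectors $h_k := (y_k-x)^+$ satisfy $\norm{h_k} < 2^{-k}$ and $y_k \le Tx+u+h_k$. The vector $Tx$ is disjoint from $g_l$ and from every $e_k$. Hence $lg_l \le u+h_l$ and $e_k \le u+h_k$. The sum of the disjoint vectors $e_l,\dots,e_n$ is their supremum, so it is dominated by $u+h_l+\dots+h_n$. We obtain
	\begin{align}
		\label{eq:pairs}
		l \le \norm{u}+\tfrac12 \qquad \text{and} \qquad \norm{e_l+\dots+e_n} \le \norm{u}+1.
	\end{align}
	By full regularity, $\norm{e_l+\dots+e_n} \to \infty$ as $n \to \infty$ for each fixed $l$. Thus only finitely many pairs $(l,n)$ are compatible with \eqref{eq:pairs} and a bound $\norm{u} \le r$, and none is if $r<\frac12$. It follows that
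	\begin{align*}
		\kappa(r) := \sup\{\norm{Tx}: \ x,u \in X^+, \ x \le Tx+u, \ \norm{u} \le r\}
	\end{align*}
	is finite, non-decreasing, and zero on $[0,\frac12)$. So $\xi(r) := r+\int_1^2\kappa(tr)\,\mathrm{d}t$ defines a function in $\Kinf$ with $\xi(r) \ge r+\kappa(r)$, and \eqref{eq:mbi} holds with this gain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT07}
C.~D. Aliprantis and R.~Tourky.
\emph{Cones and Duality}.
American Mathematical Society, Providence, RI, 2007.

\bibitem{ACK82}
W.~Arendt, P.~R. Chernoff, and T.~Kato.
A generalization of dissipativity and positive semigroups.
\emph{J. Operator Theory}, 8:167--180, 1982.

\bibitem{DRW07}
S.~Dashkovskiy, B.~S. R\"uffer, and F.~R. Wirth.
An ISS small gain theorem for general networks.
\emph{Math. Control Signals Systems}, 19:93--122, 2007.

\bibitem{DU77}
J.~Diestel and J.~J. Uhl, Jr.
\emph{Vector Measures}.
American Mathematical Society, Providence, RI, 1977.

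\bibitem{Fur67}
H.~Furstenberg.
Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation.
\emph{Math. Systems Theory}, 1:1--49, 1967.

\bibitem{Glu24}
J.~Gl\"uck.
Increasing sequences in ordered Banach spaces -- new theorems and open problems.
arXiv:2409.19768.

\bibitem{GM21}
J.~Gl\"uck and A.~Mironchenko.
Stability criteria for positive linear discrete-time systems.
\emph{Positivity}, 25:2029--2059, 2021.

\bibitem{GM25}
J.~Gl\"uck and A.~Mironchenko.
Stability criteria for positive semigroups on ordered Banach spaces.
arXiv:2210.13566.

\bibitem{Kaw25}
C.~Kawan.
The small-gain condition for infinite networks modeled on $\ell^\infty$-spaces.
arXiv:2503.03925.

\bibitem{KZ21}
C.~Kawan and M.~Zamani.
A small-gain theory for infinite networks via infinite-dimensional gain operators.
arXiv:2112.05809.

\bibitem{Kra64}
M.~A. Krasnosel'ski\u{\i}.
\emph{Positive Solutions of Operator Equations}.
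Noordhoff, Groningen, 1964.

\bibitem{LT79}
J.~Lindenstrauss and L.~Tzafriri.
\emph{Classical Banach Spaces II: Function Spaces}.
Springer, Berlin, 1979.

\bibitem{MN91}
P.~Meyer-Nieberg.
\emph{Banach Lattices}.
Springer, Berlin, 1991.

\bibitem{MKG21}
A.~Mironchenko, C.~Kawan, and J.~Gl\"uck.
Nonlinear small-gain theorems for input-to-state stability of infinite interconnections.
\emph{Math. Control Signals Systems}, 33:573--615, 2021. arXiv:2007.05705.

\bibitem{MNKZ21}
A.~Mironchenko, N.~Noroozi, C.~Kawan, and M.~Zamani.
ISS small-gain criteria for infinite networks with linear gain functions.
\emph{Systems Control Lett.}, 157:105051, 2021. arXiv:2103.06694.

\bibitem{MP17}
V.~M\"uller and A.~Peperko.
On the Bonsall cone spectral radius and the approximate point spectrum.
\emph{Discrete Contin. Dyn. Syst.}, 37:5337--5354, 2017. arXiv:1612.01755.

\end{thebibliography}

\end{document}
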